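\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\def\qed{\hfill$\Box$\par\medskip\par\relax}
\def\1#1{{\bf 1}{\{#1\}}}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\So}{{\mathcal S}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\n}{{\mathbf n}}
\newcommand{\mm}{{\bar{\mathfrak m}}}
\newcommand{\Df}{{\mathsf D}}
\newcommand{\fr}{\partial\DD}
\newcommand{\trel}{t_{\rm rel}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\let\phi=\varphi

\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{df}{Definition}[section]
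\newtheorem{prop}{Proposition}[section]

\title{Diffusion and relaxation of Knudsen billiards\\ with arbitrarily rough walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the stochastic billiard with the cosine reflection law in a
stationary random porous medium in~$\R^d$. We prove that its diffusivity is
bounded below by a multiple of the mean chord length, that is, of the
volume-to-surface ratio that appears in Knudsen's formula. The factor depends
only on the coarse geometry of the medium, whatever the fine structure of the
walls, and the order of the bound is optimal. The result covers both the
self-diffusion and the transport diffusion coefficient, which we show to be
equal. For a bounded domain in any dimension, convex or not, we prove that the
relaxation time is at most $9NR/\gamma$. Here $R$ is the diameter, $N$ is the
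largest number of chords on a line, and $\gamma$ is the spectral gap of
hit-and-run. The proofs extend the chords through the solid and reduce both
questions to the stability of the X-ray transform of a vector field.
\\[.3cm]{\bf Keywords:} cosine law, Knudsen diffusion, porous medium,
mean chord length, Fick's law, X-ray transform, hit-and-run
\\[.3cm]{\bf AMS subject classifications:}
60K37. Secondary: 60J25, 82C70, 44A12.
\end{abstract}

\section{Introduction}
\label{s_intro}

This paper gives quantitative estimates for the following random motion. A
particle flies at unit speed in the pore space $\DD\subset\R^d$ of a solid. At
each collision with the wall it forgets its velocity and leaves in a direction
drawn from the cosine law. We want to know how fast it spreads when the wall is
rough and almost nothing is known about its shape.

The model describes a gas so rarefied that its molecules do not meet each
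other. For a round cylinder in~$\R^3$, Knudsen~\cite{Kn} found the diffusivity
$\mm/3$, where the mean chord length~$\mm$ is four times the ratio of volume to
surface. The same formula, corrected by an empirical tortuosity factor, is the
standard estimate for porous materials. Roughness can increase the surface
without limit, and its effect on diffusion is not obvious. Simulations in pores
with fractal walls have led to conflicting conclusions, see Malek and
Coppens~\cite{MC} and Zschiegner et al.~\cite{Zs}. Comets, Popov, Sch\"utz and
Vachkovskaia~\cite{CPSV1} undertook a rigorous study of the model with two
questions in view. Are the coefficients of self-diffusion and of transport
diffusion equal? How do they depend on the structure of the walls?

Let us recall what has been proved. In~\cite{CPSV1} the billiard is constructed
in Lipschitz domains, and it is shown to be exponentially ergodic in bounded
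ones. For random tubes, the same authors obtained a quenched invariance
principle~\cite{CPSV2} and the equality of the two coefficients~\cite{CPSV3}.
Bardos, Dumas and Golse~\cite{BDG} had treated periodic arrays of scatterers.
In~\cite{CPSV1,CPSV2,CPSV3} the rate of convergence and the positivity of the
diffusivity rest on a D\"oblin condition, whose constants degenerate as the wall
gets rougher. Variational \emph{upper} bounds on the diffusivity go back at least
to Strieder and Prager~\cite{SP}. We know of no lower bound that holds for
general walls. The usual way to get one would be to compare a rough pore with a
smooth pore inside it. This fails here, because a change of the wall changes the
way in which the chords are connected to each other.

Explicit rates of convergence have been studied mainly for the purpose of
sampling. Dieker and Vempala~\cite{DV} obtained a bound that is polynomial in
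the dimension for convex bodies of bounded curvature, and F\'etique~\cite{Fe}
treated convex sets in the plane. Much more is known about hit-and-run, which
changes direction inside the domain rather than on the wall, see Kook and
Vempala~\cite{KoV}.

Our main result, Theorem~\ref{t_main}, says that Knudsen's formula is a lower
bound, up to a factor that does not depend on the fine structure of the wall. It
applies to tubes and also to stationary media that extend in all directions. We
require only that the pores contain channels of some fixed width, and that long
segments in enough directions spend a fixed fraction of their length well inside
the solid. Between these two regions the wall is arbitrary, and it enters the
bound through its area alone. Theorem~\ref{t_sharp} shows that the dependence on
the area is optimal. We also check that the two diffusion coefficients, averaged
over the medium, are equal in this generality (Proposition~\ref{p_var}).
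Finally, Theorem~\ref{t_rel} bounds the relaxation time in a bounded domain. Its
constant is absolute, and neither convexity nor a bound on the curvature is
needed.

Both bounds come from one observation. Suppose that a function~$f$ on the wall
takes nearly the same value at the two ends of each chord. Add its increments
over \emph{all} the chords of a line, including those which the solid hides from
each other. The sum is, up to sign, the line integral of the vector measure
$f\n\sigma$, where~$\n$ is the normal and~$\sigma$ is the surface measure. This
measure contains no information on which points see each other. So the problem
becomes one of vector tomography~\cite{Sh}, in which the wall no longer appears.

The tools that we then use are classical. Signed counts of intersections with
lines appear in Banchoff and Pohl~\cite{BP}. The splitting of directions in
Lemma~\ref{l_fourier} is that of the velocity averaging lemmas~\cite{GLPS}, and
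its hypothesis is a geometric control condition as in~\cite{BS}. The identity
behind Lemma~\ref{l_hilbert} is a Euclidean form of the commutator formula of
Pestov and Uhlmann~\cite{PU}. The examples in Theorem~\ref{t_sharp} adapt the
construction of Besicovitch sets in~\cite{Ke}, in the spirit of Falconer's sets
with prescribed projections~\cite{Fal}.

The plan is the following. Section~\ref{s_results} contains the definitions and
the results. In Section~\ref{s_aux} we derive a transport equation and prove two
estimates for it. They are applied to porous media in Section~\ref{s_media} and
to bounded domains in Section~\ref{s_bounded}. The examples showing optimality
are built in Section~\ref{s_sharp}.

\section{Definitions and main results}
\label{s_results}

\subsection{Notation and assumptions on the wall}
\label{s_notation}

Let $d\geq2$. We write $\BB(x,r)$ for an open ball and $dv$ for the uniform
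\emph{probability} measure on~$\Sph^{d-1}$. The pore space~$\DD$ is an open
subset of~$\R^d$, not necessarily bounded or connected. As in~\cite{CPSV1}, we
suppose that~$\DD$ is locally the region above a Lipschitz graph, and that~$\fr$
is continuously differentiable outside a closed set of zero area. These
assumptions serve to define the process, and none of our constants depends on
them. We denote by~$\sigma$ the surface measure on~$\fr$ and by~$\n$ the inner
unit normal.

An oriented line is given by a direction~$v$ and a point $z\in v^\perp$, and we
measure sets of lines by $d\ell=dz\,dv$. In all the cases below, almost every
line meets~$\DD$ in a locally finite union of bounded intervals, called
\emph{chords}. An oriented chord~$c$ has an initial point~$c^-$, a final
point~$c^+$ and a length~$|c|$. The chord through $x\in\DD$ with direction~$v$
is $c(x,v)$. Define measures on oriented chords by
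\[
 \int G\,d\lambda_v=\int_{v^\perp}\sum_{c\subset z+\R v}G(c)\,dz,
 \qquad \lambda=\int\lambda_v\,dv .
\]
The measure~$\lambda$ is invariant under reversal of chords. By Fubini's theorem,
\begin{equation}
\label{santalo}
 \int_{\DD\times\Sph^{d-1}}g\,dx\,dv=\int\Big(\int_c g\Big)\lambda(dc).
\end{equation}
By the area formula, the images of~$\lambda_v$ under $c\mapsto c^-$ and
$c\mapsto c^+$ are, respectively,
\begin{equation}
\label{area}
 (v\cdot\n)_+\,\sigma \qquad\text{and}\qquad (v\cdot\n)_-\,\sigma .
\end{equation}

The \emph{Knudsen random walk} $(\xi_n)$ leaves $x\in\fr$ in a direction with
density proportional to $(v\cdot\n(x))_+$ and jumps to the other end of the
chord. By~(\ref{area}), this chord has the law~$\lambda$ conditioned on $c^-=x$.
The \emph{Knudsen stochastic billiard} $(X_t,V_t)$ records the position and the
velocity of a particle that runs along the successive chords at unit speed. For
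a function~$f$ on~$\fr$ we put
\[
 [f](c)=f(c^+)-f(c^-).
\]

\subsection{Porous media and their diffusion coefficients}
\label{s_def_media}

A \emph{medium} is a random set~$\DD$ as above whose law~$\IP$ is invariant under
translations. Periodic sets are included, by means of a uniform random shift. We
assume that the porosity $p=\IP[0\in\DD]$ is positive, that the specific surface
$s=\IE\,\sigma([0,1]^d)$ is positive and finite, and that
\[
 \Lambda:=\IE\Big[\int|c(0,v)|\,dv\;\Big|\;0\in\DD\Big]<\infty .
\]

Call a quantity \emph{covariant} if it does not change when the medium and its
other arguments are translated together. For a covariant function~$G$ of a
chord, let
\[
 \langle G\rangle=\IE\int G(c)\,\1{c^-\in[0,1]^d}\,\lambda(dc)
\]
be its mean per unit volume. By stationarity, $c^-$ may be replaced here
by~$c^+$, so $\langle\cdot\rangle$ is invariant under reversal.
By~(\ref{santalo}) and~(\ref{area}),
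\[
 \langle1\rangle=s/\kappa_d,\qquad \langle|c|\rangle=p,\qquad
 \langle|c|^2\rangle=p\Lambda,\qquad\text{where }\kappa_d^{-1}=\int(v_1)_+\,dv .
\]
We start the walk at a typical point of the wall. This means that the medium has
the Palm distribution of~$\sigma$ and that $\xi_0=0$. The corresponding
expectation is denoted by~$\E$. The first chord then has the law
$\langle\cdot\rangle/\langle1\rangle$, and the \emph{mean chord length} is
\[
 \mm=\E|\xi_1|=\kappa_d\,p/s ,
\]
as in Theorem~2.6 of~\cite{CPSV1}.

Fix a unit vector~$e$. The \emph{self-diffusion coefficient} in the direction~$e$
is
\[
 \Df_{\rm self}(e)=\lim_{n\to\infty}\frac{\E(\xi_n\cdot e)^2}{2n\mm}.
\]
To define the other coefficient, let a gas of unit density feed the slab
$\{0<x\cdot e<H\}$ from one side. That is, particles enter through
$\DD\cap\{x\cdot e=0\}$ at the rate $(v\cdot e)_+\,dx\,dv$, and they are removed
when they leave the slab. Let~$J_H$ be the mean number of particles, per unit
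time and unit area, that leave through the opposite face. In accordance with
Fick's law, the \emph{transport diffusion coefficient} is
\[
 \Df_{\rm trans}(e)=\lim_{H\to\infty}\frac{HJ_H}{p}.
\]

\begin{prop}
\label{p_var}
In every medium both limits exist, and they are equal to
\begin{equation}
\label{variational}
 \Df(e):=\frac1{2p}\inf_f\big\langle[f]^2\big\rangle\leq\frac\Lambda2 .
\end{equation}
The infimum is over the functions $f(x)=x\cdot e+\chi(\DD-x)$ with~$\chi$ bounded
and measurable.
\end{prop}

The proof adapts standard arguments for reversible chains~\cite{KV,DFGW}; see
also~\cite{Fag} for resistor networks. When the medium seen from the walk is
ergodic, \cite{KV,DFGW} give an invariance principle with this diffusivity. These
arguments do not tell whether $\Df(e)$ is positive.

\subsection{Main results}
\label{s_main}

Fix a resolution $a>0$. The \emph{cores} of the pore space and of the solid are
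\[
 \DD_a=\{x:\BB(x,a)\subset\DD\},\qquad
 \So_a=\{x:\BB(x,a)\cap\DD=\emptyset\}.
\]
Our geometric hypotheses involve only these two sets. The first quantity plays
the role of the inverse tortuosity. It is the largest mean velocity of an
incompressible flow that has speed at most~$1$ and stays away from the wall.

\begin{df}
\label{d_flow}
The flow constant in the direction~$e$ is
\[
 \Phi(e)=\limsup_{T\to\infty}\frac1{pT^d}\,
 \IE\sup_j\int_{(0,T)^d}j\cdot e\,dx ,
\]
where~$j$ ranges over the divergence-free vector fields in $(0,T)^d$ such that
$|j|\leq{\bf 1}_{\DD_a}$.
\end{df}

Next, fix $\vartheta\in(0,1)$ and an open set $\Theta=-\Theta\subset\Sph^{d-1}$
that meets every hyperplane through the origin. One may take the whole sphere
or, if $d\geq3$, a band around an equator.

\begin{df}
\label{d_horizon}
A horizon is a covariant function $L:\R^d\to[a,\infty)$ such that, for all
$x\in\R^d$, $v\in\Theta$ and $r\geq L(x)$, at least a fraction~$\vartheta$ of the
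segment $[x,x+rv]$ lies in~$\So_a$.
\end{df}

\begin{theo}
\label{t_main}
There exists $\eps>0$, depending only on $d$, $\Theta$ and~$\vartheta$, with the
following property. Suppose that a medium has a horizon~$L$ which is
$\eps$-Lipschitz and satisfies $\IE L(0)^d<\infty$. Then, for every unit
vector~$e$,
\begin{equation}
\label{eq_main}
 \Df(e)\;\geq\;\frac{\eps\,\Phi(e)^2}{\E\big[(L(0)/a)^{2d+2}\big]}\;\mm .
\end{equation}
In particular, if~$L$ is a constant, then
$\Df(e)\geq\eps\,(a/L)^{2d+2}\,\Phi(e)^2\,\mm$.
\end{theo}

Suppose that a medium has a constant horizon and a positive flow constant at the
resolution~$2a$. Modify it in any way within distance~$a$ of its wall, for
instance by adding pockets, hairs, dust or many generations of a fractal. The new
cores at the resolution~$a$ contain the old cores at the resolution~$2a$. So
Theorem~\ref{t_main} gives $\Df(e)\geq c\,\mm$, with one constant $c>0$ for all
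these modifications.

\medskip
\noindent
{\bf Example (Random tubes).} Let $d\geq3$. Consider a tube that is stationary
along the first axis, stays within distance~$M$ of this axis, and has finite mean
area per unit length. Suppose that a ball of radius~$2a$ can be moved through it
from one end to the other. Place parallel copies of the tube on a randomly
shifted lattice of mesh~$4M$. The result is a medium with $\Lambda\leq C_dM$.
With $\Theta=\{|v_1|<1/2\}$ and $\vartheta=1/8$, it has the horizon $L=C_dM$.
Each copy contains a self-avoiding chain of cubes of diameter~$a$ that lies
in~$\DD_a$ and carries a flux $c_da^{d-1}$. Hence
$\Phi(e_1)\geq c_d(a/M)^{d-1}$, and
\[
 c_d\,(a/M)^{4d}\,\mm\;\leq\;\Df(e_1)\;\leq\;C_dM .
\]
These are the tubes of~\cite{CPSV3}, without the D\"oblin condition assumed
there. \qed

\noindent
{\bf Example (Overlapping rough grains).} Let the solid be a union of i.i.d.\
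grains attached to the points of a Poisson process, and suppose that the wall is
as in Section~\ref{s_notation}. Assume that each grain contains the ball of
radius~$2a$ about its point, lies in a ball of fixed radius, and has finite mean
area. Take $\Theta=\Sph^{d-1}$ and cut space into cubes of diameter~$a/2$. The
$a/2$-neighborhood of a cube that contains a Poisson point lies in~$\So_a$.
Hoeffding's inequality and a union bound over a net of segments give, for
small~$\vartheta$, a horizon~$L_0$ whose maximum on a unit cube has an
exponential tail. So does the $\eps$-Lipschitz horizon
$L(x)=\sup_y(L_0(y)-\eps|x-y|)$. It does not depend on the shapes of the grains,
so the denominator in~(\ref{eq_main}) is finite. Thus $\Df(e)>0$ whenever
$\Phi(e)>0$, however rough the grains are. \qed

There is no reverse inequality in general, because closed cavities of small
volume and large area make~$\mm$ small and hardly change~$\Df$. But the lower
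bound cannot be improved.

\begin{theo}
\label{t_sharp}
For every $d\geq2$ there is a sequence of periodic media, with the same $a$,
$\Theta$, $\vartheta$ and the same constant horizon, along which $\Phi(e_1)$ is
bounded away from zero,
\[
 \mm\to0\qquad\text{and}\qquad \Df(e_1)\leq C\mm .
\]
\end{theo}

All these media contain one fixed channel, which has positive diffusivity by
Theorem~\ref{t_main}. So enlarging a pore can slow the gas down by an arbitrarily
large factor.

\medskip

We turn to a bounded connected domain~$\DD$. Let~$P_t$ be the semigroup of the
billiard, and let $\|\cdot\|$ be the norm of $L^2(\DD\times\Sph^{d-1})$. By
Theorems~2.2 and~2.4 of~\cite{CPSV1}, the law of $(X_t,V_t)$ converges to the
uniform law in total variation, exponentially fast and uniformly in the initial
condition. We define the \emph{relaxation time} $\trel$ as the smallest constant
such that
\[
 \Big\|\int_0^\infty P_tg\,dt\Big\|\leq\trel\|g\|
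\]
for all bounded~$g$ with zero mean. This is the notion used in~\cite{Ch} for
nonreversible chains.

Let~$N$ be the essential supremum of the number of chords on a line. For
$g\in L^2(\DD)$, let $\Pi g(x,v)$ be the average of~$g$ over $c(x,v)$. Denote
by $\gamma\in[0,1]$ the largest constant such that
\begin{equation}
\label{def_gamma}
 \|g-\Pi g\|^2\geq\gamma\|g\|^2\qquad
 \text{for all $g\in L^2(\DD)$ with zero mean.}
\end{equation}
This is the spectral gap of hit-and-run, the chain that jumps from~$x$ to a
uniform point of a chord through~$x$ with uniform direction.

\begin{theo}
\label{t_rel}
For every bounded connected domain, in every dimension,
\[
 \trel\leq\frac{9N\diam(\DD)}{\gamma}.
\]
\end{theo}

It follows that the variance in the central limit theorem
of~\cite[Theorem~2.3]{CPSV1} is at most $2\trel\Var(g)$. Also,
$\|\int_0^tP_ug\,du\|\leq2\trel\|g\|$ for all~$t$. So each run of the billiard
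for an independent uniform time in $[0,4\trel]$ at least halves the $L^2$
distance to equilibrium. We make no claim about convergence at a deterministic
time.

\medskip
\noindent
{\bf Example (Unions of convex bodies).} Let~$\DD$ have diameter~$R$ and be the
union of convex sets $K_1,\ldots,K_k$, each containing a ball of radius~$r$.
Suppose that the pairs with $|K_i\cap K_j|\geq\alpha|\DD|$ form a connected
graph. By~\cite{KoV}, each~$K_i$ satisfies~(\ref{def_gamma}) with the constant
$\gamma_0=cr^2/(dR)^2$, where~$c$ is absolute. Let $E=\|g-\Pi g\|^2$, and
let~$g_i$ be the mean of~$g$ on~$K_i$. Since $\Pi g$ is constant along the chords
of~$K_i$, we have $\int_{K_i}(g-g_i)^2\leq E/\gamma_0$. Hence
$\alpha|\DD|(g_i-g_j)^2\leq4E/\gamma_0$ for neighbors in the graph, and
$\int_\DD(g-g_1)^2\leq10k^3E/(\alpha\gamma_0)$. As $N\leq k$, we get
\[
 \trel\leq C\,k^4d^2R^3/(\alpha r^2)
\]
with an absolute constant~$C$. \qed

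\section{A transport equation and two auxiliary estimates}
\label{s_aux}

Let~$f$ be a locally bounded Borel function on~$\fr$. Its \emph{extension} is the
function on $\R^d\times\Sph^{d-1}$ given by
\[
 F(x,v)=\frac{f(c^-)+f(c^+)}2\quad\text{if $x\in\DD$ and $c=c(x,v)$},
 \qquad F(x,v)=0\quad\text{if }x\notin\DD .
\]

\begin{lmm}
\label{l_transport}
Let~$v$ be a direction for which $|c(x,v)|$ is bounded on bounded sets. Then, as
distributions on~$\R^d$,
\begin{equation}
\label{transport}
 v\cdot\nabla_xF=v\cdot(f\n\sigma)+m_v,\qquad
 m_v:=\frac12\int[f](c)\,(\delta_{c^-}+\delta_{c^+})\,\lambda_v(dc).
\end{equation}
\end{lmm}

\noindent
{\it Proof.}
The function~$F$ has a constant value $F(c)$ on each chord. Integration by parts
along the lines gives
$v\cdot\nabla_xF=\int F(c)(\delta_{c^-}-\delta_{c^+})\lambda_v(dc)$. Since
\[
 F(c)=f(c^-)+\tfrac12[f](c)=f(c^+)-\tfrac12[f](c),
\]
this is the sum of~$m_v$ and
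$\int(f(c^-)\delta_{c^-}-f(c^+)\delta_{c^+})\lambda_v(dc)$. By~(\ref{area}), the
last integral equals $(v\cdot\n)f\sigma$. \qed

We have no useful bound on the first term on the right of~(\ref{transport}). We
use only that it is \emph{linear in~$v$}. The next lemma shows that such a term
can be ignored. In its statement and proof, $dv$ is normalized to be a
probability measure on~$\Theta$, and the constants depend only on $d$ and~$\Theta$
unless indicated otherwise.

\begin{lmm}
\label{l_fourier}
Let $W,M\in L^2(\R^d\times\Theta)$ and $b\in L^2(\R^d;\R^d)$ satisfy
\[
 v\cdot\nabla_xW(x,v)=v\cdot b(x)+M(x,v),\qquad \int_\Theta W(x,v)\,dv=0 .
\]
Let $r>0$. Suppose that, whenever $W(x,v)\neq0$, the function $W(\cdot,v)$
vanishes on at least a fraction~$\vartheta$ of the segment $[x,x+rv]$. Then
\[
 \|W\|_2\leq C_0\,r\,\|M\|_2,\qquad C_0=C_0(d,\Theta,\vartheta).
\]
\end{lmm}

\noindent
{\it Proof.}
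We first note that, for orthogonal unit vectors $u,q$ and for $0<t\leq1$,
\begin{equation}
\label{belt}
 \int_\Theta(v\cdot q)^2\,\1{|v\cdot u|<t}\,dv\geq ct,\qquad
 \int_\Theta\1{|v\cdot u|<t}\,dv\leq Ct .
\end{equation}
The second inequality is clear. For the first, the set $\Theta\cap u^\perp$ is
nonempty and relatively open, so it contains a vector~$v_0$ with
$v_0\cdot q\neq0$. A small cap around~$v_0$ gives the inequality for all pairs
close to $(u,q)$, and we conclude by compactness.

Put $\beta=\sqrt\vartheta/(2r)$, and let $\eta\in(0,1)$ be chosen later. Take the
Fourier transform in~$x$, and fix a frequency~$k$ with $|k|>\beta$. Until further
notice, $\|\cdot\|$ is the norm of $L^2(\Theta)$ at this frequency. Write
$\hat b=i\rho k+q$, where $\rho\in\mathbb C$, $q\in\mathbb C^d$ and $q\cdot k=0$.
The function $U=\hat W-\rho$ has mean~$-\rho$, and
\begin{equation}
\label{eq_U}
 i(k\cdot v)\,U=v\cdot q+\hat M,\qquad \|U\|^2=\|\hat W\|^2+|\rho|^2 .
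\end{equation}

On the thin belt $\{|k\cdot v|<\eta^2\beta\}$ we have
$|v\cdot q|\leq\eta^2\beta|U|+|\hat M|$. We square this, integrate over the belt
and apply~(\ref{belt}) to the real and imaginary parts of~$q$. This gives
\begin{equation}
\label{bound_q}
 \frac{|q|^2}{|k|}\leq C\eta^2\beta\,\|U\|^2+\frac C{\eta^2\beta}\,\|\hat M\|^2 .
\end{equation}
Now let $A=\{v\in\Theta:|k\cdot v|\geq\eta\beta\}$ be the complement of a wider
belt. By~(\ref{belt}) and a dyadic decomposition,
$\int_A(k\cdot v)^{-2}dv\leq C/(\eta\beta|k|)$. Dividing~(\ref{eq_U}) by
$k\cdot v$ and using~(\ref{bound_q}), we obtain
\[
 \|U{\bf 1}_A\|^2\leq\frac{C|q|^2}{\eta\beta|k|}+\frac{2\|\hat M\|^2}{\eta^2\beta^2}
 \leq C\eta\|U\|^2+\frac C{\eta^3\beta^2}\|\hat M\|^2 .
\]
The set $\Theta\setminus A$ has measure at most~$C\eta$, so
\[
 |\rho|^2=\Big|\int_\Theta U\,dv\Big|^2\leq2\|U{\bf 1}_A\|^2+C\eta\|U\|^2 .
\]
By the last two displays and~(\ref{eq_U}),
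\[
 \|U{\bf 1}_A\|^2+|\rho|^2\leq C\eta\big(\|\hat W\|^2+|\rho|^2\big)
 +\frac C{\eta^3\beta^2}\|\hat M\|^2 .
\]
For small~$\eta$, the term with $|\rho|^2$ on the right is absorbed by the
left-hand side. Since $\hat W=U+\rho$, it follows that
\begin{equation}
\label{nonres}
 \big\|\hat W\,\1{|k\cdot v|>\beta}\big\|^2
 \leq C\eta\|\hat W\|^2+\frac C{\eta^3\beta^2}\|\hat M\|^2 .
\end{equation}
This also holds for $|k|\leq\beta$, when the left-hand side is zero.

Finally, the hypothesis on the zeros of~$W$ gives
\[
 \vartheta\,|W(x,v)|^2\leq\frac1r\int_0^r|W(x+tv,v)-W(x,v)|^2\,dt .
\]
For $0\leq t\leq r$ we have
$|e^{itk\cdot v}-1|^2\leq\vartheta/4+4\cdot\1{|k\cdot v|>\beta}$. So Plancherel's
theorem and~(\ref{nonres}) yield
\[
 \vartheta\|W\|_2^2\leq\Big(\frac\vartheta4+C\eta\Big)\|W\|_2^2
 +\frac C{\eta^3\beta^2}\|M\|_2^2 .
\]
It remains to take for~$\eta$ a small multiple of~$\vartheta$. \qed

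For bounded domains we use another estimate, whose constant does not depend on
the dimension.

\begin{lmm}
\label{l_hilbert}
Let~$b$ be a smooth vector field on~$\R^d$ with compact support. For a
line~$\ell$ with direction~$v$ put $I(\ell)=\int_\ell v\cdot b$, and let
\begin{equation}
\label{def_u}
 u(x,v)=\frac12\int_\R\sgn(t)\;v\cdot b(x-tv)\,dt .
\end{equation}
Then, for every Borel set~$A$ of diameter at most~$R$,
\[
 \int_A\Var_v u(x,v)\,dx\leq\frac R2\int I(\ell)^2\,d\ell .
\]
\end{lmm}

\noindent
{\it Proof.}
Consider first the case $d=2$, where we get the constant~$R/4$. Write
$v_\alpha=(\cos\alpha,\sin\alpha)$ and $v_\alpha^\perp=v_{\alpha+\pi/2}$, and put
\[
 h(x,\alpha)=\frac1\pi\;{\rm p.v.}\!\int_{\R^2}
 \frac{v_\alpha\cdot b(x-y)}{y\cdot v_\alpha^\perp}\,dy .
\]
This depends on~$x$ only through $x\cdot v_\alpha^\perp$. In that variable it is
the Hilbert transform of the restriction of~$I$ to the lines with
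direction~$v_\alpha$. The Hilbert transform is an isometry of $L^2(\R)$, so
\begin{equation}
\label{h_bound}
 \int_Adx\int_0^{2\pi}h(x,\alpha)^2\,\frac{d\alpha}{2\pi}\leq R\int I^2\,d\ell .
\end{equation}

The integrand in~$h$ becomes bounded, with compact support, after symmetrization
with respect to the line $\R v_\alpha$. So the principal value may be computed by
removing a double sector around this line, instead of a strip. Use the
coordinates $y=tv_\theta$, where $t\in\R$ and $|\theta-\alpha|<\pi/2$. Then
$dy=|t|\,dt\,d\theta$, $y\cdot v_\alpha^\perp=t\sin(\theta-\alpha)$, and
$v_\alpha=\cos(\theta-\alpha)v_\theta-\sin(\theta-\alpha)v_\theta^\perp$.
Therefore
\[
 h(x,\alpha)=\frac2\pi\;{\rm p.v.}\!\int u(x,v_\theta)\cot(\theta-\alpha)\,d\theta
 -\frac1\pi\int d\theta\int_\R\sgn(t)\,v_\theta^\perp\cdot b(x-tv_\theta)\,dt .
\]
Both integrands have period~$\pi$ in~$\theta$, so the second term does not depend
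on~$\alpha$. The first term is, up to sign, twice the conjugate function of
$\theta\mapsto u(x,v_\theta)$. Conjugation preserves the variance. Hence
$\Var_\alpha h=4\Var_vu$, and the claim follows from~(\ref{h_bound}).

Now let $d\geq3$. Take independent uniform directions $v,v'$, and let~$Y$ be the
plane that they span. Given~$Y$, each of them is uniform on the unit circle
of~$Y$. Denoting by $\Var_Y$ the variance on this circle, we get
\[
 \Var_vu(x,v)=\tfrac12\,{\rm E}\big(u(x,v)-u(x,v')\big)^2
 \leq2\,{\rm E}\Var_Yu(x,\cdot).
\]
Apply the planar inequality to the tangential part of~$b$ in each plane parallel
to~$Y$. Integrating over these planes and averaging over~$Y$ gives the result.
\qed

\section{Proofs for porous media}
\label{s_media}

\noindent
{\it Proof of Proposition~\ref{p_var}.}
The inequality in~(\ref{variational}) follows by taking $\chi=0$.

We begin with self-diffusion. Since $\langle\cdot\rangle$ is invariant under
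reversal, the chain $\DD-\xi_n$ is stationary and reversible. Let~$P$ be its
transition operator, and let $(\cdot,\cdot)$ be the scalar product for its
stationary law. Put $Z_n=(\xi_n-\xi_{n-1})\cdot e$ and $q=\E[Z_1\mid\DD]$.
Reversal of the first chord gives $\E[Z_1\chi(\DD-\xi_1)]=-(q,\chi)$. Hence
$\E Z_1Z_{k+2}=-(q,P^kq)$ for $k\geq0$, and
\[
 \frac{\langle[f]^2\rangle}{\langle1\rangle}=\E Z_1^2-4(q,\chi)+2(\chi,\chi-P\chi).
\]
Let~$\mu$ be the spectral measure of~$q$. The infimum of the last expression is
$\E Z_1^2-2\int(1-t)^{-1}\mu(dt)$. It is nonnegative, so the integral is finite.
On the other hand,
\[
 \frac1n\E(\xi_n\cdot e)^2=\E Z_1^2-\frac2n\sum_{j=1}^{n-1}\int\frac{1-t^j}{1-t}\,\mu(dt),
\]
and this tends to the same value by dominated convergence. Since
$\mm\langle1\rangle=p$, we get $\Df_{\rm self}(e)=\Df(e)$.

We pass to transport. For $x\in\fr$ and $t\in\R$, let $u_t(x)$ be the probability
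that the walk started at~$x$ visits $\{y\cdot e\geq t+H\}$ before
$\{y\cdot e\leq t\}$, time~$0$ included. The injected particles are distributed as
the chords that cross the entrance plane. Integration over the position of this
plane turns a mean per unit area into a mean per unit volume, so
\[
 J_H=\Big\langle\int\1{c^-\cdot e\leq t<c^+\cdot e}\,u_t(c^+)\,dt\Big\rangle .
\]
Call a bounded family $w=(w_t)$ of functions on the wall admissible if it is
covariant, the slab being translated along with the medium, and if $w_t=u_t$
outside the slab $\{t<x\cdot e<t+H\}$. Put
$\QQ(w,w')=\langle\int[w_t][w'_t]\,dt\rangle$. The function~$u_t$ is harmonic for
the walk inside the slab. So, for admissible~$w$, reversal gives
\[
 \QQ(u,w-u)=-2\Big\langle\int(w_t-u_t)(c^-)\,[u_t](c)\,dt\Big\rangle=0 .
\]
It follows that $\QQ(u,u)=\QQ(u,w)\leq\QQ(w,w)$. The choice
$w_t(x)=\1{x\cdot e>t}$ shows that $\QQ(u,u)=2J_H$.

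Let~$f$ be as in~(\ref{variational}), with $|\chi|\leq B<H/2$. The family
$w_t=\min\{1,(f-t-B)_+/(H-2B)\}$ is admissible, and
$\int[w_t]^2dt\leq[f]^2/(H-2B)$. Therefore $\limsup HJ_H\leq p\Df(e)$.

Conversely, the function
\[
 f(x)=x\cdot e+\int\big(u_t(x)-\1{x\cdot e>t}\big)\,dt
\]
is allowed in~(\ref{variational}), and $[f]=\int[u_t]\,dt$. The integrand is
bounded by~$1$ and vanishes outside an interval of length $H+|c|$. Fix $\eta>0$.
We use the Cauchy--Schwarz inequality when $|c|\leq\eta H$, and the bound
$|[f]|\leq H+|c|$ otherwise. This gives
\[
 2p\Df(e)\leq2(1+\eta)HJ_H+(1+\eta^{-1})^2\big\langle|c|^2\,\1{|c|>\eta H}\big\rangle .
\]
The last term tends to zero as $H\to\infty$, because $\Lambda<\infty$. As~$\eta$
is arbitrary, $\liminf HJ_H\geq p\Df(e)$. \qed

\medskip
\noindent
{\it Proof of Theorem~\ref{t_main}.}
By scaling we may take $a=1$. Fix~$f$ as in~(\ref{variational}), with
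$|\chi|\leq B$. We have to bound $\langle[f]^2\rangle$ from below. The constants
$C$ depend only on $d$, $\Theta$ and~$\vartheta$. A bar denotes the average over
$v\in\Theta$, and $\|\cdot\|_A$ is the norm of $L^2(A\times\Theta)$.

\smallskip
\noindent
{\it Step 1: smoothing.}
Let~$F$ be the extension of~$f$, restricted to $v\in\Theta$. For these directions
$|c(x,v)|\leq2L(x)$. Therefore
\begin{equation}
\label{F_G}
 F(x,v)=(x\cdot e)\,{\bf 1}_\DD(x)+G(x,v),\qquad |G(x,v)|\leq L(x)+B,
\end{equation}
where~$G$ is covariant. Fix a smooth probability density~$\phi$ with support in
$\BB(0,1/2)$, and put
\[
 W=\phi*(F-\bar F)=\phi*(G-\bar G),\qquad M(\cdot,v)=\phi*m_v .
\]
Both are stationary random fields. The field~$W$ has zero average over~$\Theta$
and vanishes on~$\So_1$. By Lemma~\ref{l_transport},
\begin{equation}
\label{eq_W}
 v\cdot\nabla W=v\cdot b+M,\qquad b=\phi*(f\n\sigma)-\nabla(\phi*\bar F).
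\end{equation}

Let $\Gamma$ be the set of chords with an end in $\BB(0,2)$. For $|x|<1$ we have
$|M(x,v)|\leq C\int_\Gamma|[f]|\,d\lambda_v$. Moreover,
$\lambda_v(\Gamma)\leq\sigma(\BB(0,2))$ by~(\ref{area}). So the Cauchy--Schwarz
inequality gives
\begin{equation}
\label{bound_M}
 \|M\|_{\BB(0,1)}^2\leq C\,\sigma(\BB(0,2))\int_\Gamma[f]^2\,d\lambda .
\end{equation}
This is the only estimate in which the wall appears.

\smallskip
\noindent
{\it Step 2: the extension hardly depends on the direction.}
Let $K\geq1$ be chosen below, and suppose that~$L$ is $1/(10K)$-Lipschitz. Then
\begin{equation}
\label{slow}
 0.7\,L(x)\leq L(y)\leq1.3\,L(x)\qquad\text{if }|x-y|\leq3KL(x).
\end{equation}
Put $R=KL(0)$ and $w(x)=\|W\|_{\BB(x,KL(x))}$. By~(\ref{F_G}) and the assumption
$\IE L(0)^d<\infty$, we have $\IE w(0)<\infty$. For a nonnegative covariant
field~$Z$ and $\alpha\in\{-d,1\}$, stationarity and~(\ref{slow}) give
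\begin{align}
 \IE\Big[L(0)^\alpha\int_{\BB(0,3R)}Z(y)\,dy\Big]
 &=\IE\Big[Z(0)\int L(z)^\alpha\,\1{|z|<3KL(z)}\,dz\Big]\nonumber\\
 &\leq C_dK^d\,\IE\big[L(0)^{\alpha+d}Z(0)\big].\label{shift}
\end{align}

Let $\zeta:\R^d\to[0,1]$ be $1/R$-Lipschitz, equal to~$1$ on $\BB(0,R)$ and
to~$0$ outside $\BB(0,2R)$. By~(\ref{eq_W}),
\[
 v\cdot\nabla(\zeta W)=v\cdot(\zeta b)+\big(\zeta M+(v\cdot\nabla\zeta)W\big).
\]
On the support of~$\zeta$ the horizon is at most $2L(0)$. So
Lemma~\ref{l_fourier} applies to $\zeta W$ with $r=2L(0)$, and
\begin{equation}
\label{local}
 w(0)\leq2C_0L(0)\,\|M\|_{\BB(0,2R)}+\frac{2C_0}K\,\|W\|_{\BB(0,2R)} .
\end{equation}

Cover $\BB(0,2R)$ by at most~$C_d$ balls of radius~$R/4$ centered in it.
By~(\ref{slow}), the norm of~$W$ on such a ball is at most $w(y)$ for every
point~$y$ of the ball. Hence
\[
 \|W\|_{\BB(0,2R)}\leq C_dR^{-d}\int_{\BB(0,3R)}w(y)\,dy .
\]
By~(\ref{shift}) with $\alpha=-d$, the expectation of this quantity is at most
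$C'_d\,\IE w(0)$, where $C'_d$ does not depend on~$K$. We now fix
$K=\max\{1,4C_0C'_d\}$. After taking expectations, the last term
of~(\ref{local}) is absorbed by the left-hand side.

In the same way, a partition into cubes of diameter~$1/2$ shows that
$\|M\|_{\BB(0,2R)}\leq C\int_{\BB(0,3R)}\|M\|_{\BB(y,1)}\,dy$. We
use~(\ref{shift}) with $\alpha=1$, then~(\ref{bound_M}) and the Cauchy--Schwarz
inequality:
\begin{align}
 \big(\IE w(0)\big)^2&\leq C\big(\IE\big[L(0)^{d+1}\|M\|_{\BB(0,1)}\big]\big)^2\nonumber\\
 &\leq C\,\IE\big[L(0)^{2d+2}\sigma(\BB(0,2))\big]\,\big\langle[f]^2\big\rangle
 \leq Cs\,\E\big[L(0)^{2d+2}\big]\,\big\langle[f]^2\big\rangle .\label{micro}
\end{align}
The last inequality follows from the definition of the Palm distribution, since
$L(0)\leq2L(x)$ for $|x|<2$.

\smallskip
\noindent
{\it Step 3: testing against a flow.}
Put $h=\phi*\phi*\bar F$ and $\psi=\phi*\phi*\bar G$. The field~$\psi$ is smooth
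and stationary, and $\psi(0)$ and $\nabla\psi(0)$ are integrable
by~(\ref{F_G}). Let $x\in\DD_1$. The support of $\phi*\phi$ lies in $\BB(0,1)$,
so $\nabla h(x)=e+\nabla\psi(x)$. Moreover, the right-hand side
of~(\ref{transport}) is carried by the wall, so
$v\cdot\nabla(\phi*\phi*F)(x,v)=0$. This means that
\[
 v\cdot\nabla h(x)=-v\cdot(\nabla\phi*W)(x,v),\qquad v\in\Theta .
\]
Squaring and integrating over the open set~$\Theta$, we obtain
\begin{equation}
\label{macro}
 |e+\nabla\psi(x)|\leq Cw(x),\qquad x\in\DD_1 .
\end{equation}

Let~$\zeta_T$ be a smooth function with compact support in $(0,T)^d$, equal
to~$1$ at distance at least~$2$ from the boundary of the cube, with
$|\zeta_T|,|\nabla\zeta_T|\leq1$. For any~$j$ as in Definition~\ref{d_flow},
\[
 \int j\cdot e\,dx=\int j\cdot\big(e+\nabla(\zeta_T\psi)\big)\,dx
 \leq\int_{(0,T)^d\cap\DD_1}\big|e+\nabla(\zeta_T\psi)\big|\,dx .
\]
The right-hand side does not depend on~$j$. By~(\ref{macro}), its expectation is
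at most $CT^d\,\IE w(0)+O(T^{d-1})$. Therefore $p\Phi(e)\leq C\,\IE w(0)$,
and~(\ref{micro}) gives
\[
 \frac{\langle[f]^2\rangle}{2p}\geq\frac{\Phi(e)^2}{C\,\E[L(0)^{2d+2}]}\cdot\frac ps .
\]
The constant does not depend on~$f$, and $p/s=\mm/\kappa_d$. This
proves~(\ref{eq_main}). \qed

\section{Proof for bounded domains}
\label{s_bounded}

In this section $R=\diam(\DD)$, $\EE(f)=\int[f]^2d\lambda$, and a bar denotes the
average over the whole sphere. We may assume that $N<\infty$ and $\gamma>0$. Put
$A=3NR/(2\gamma)$, and note that $A\geq R$.

\begin{lmm}
\label{l_poincare}
Let~$f$ be a bounded Borel function on~$\fr$, let~$F$ be its extension, and
let~$F_0$ be the mean of~$F$ over $\DD\times\Sph^{d-1}$. Then
\[
 \|F-\bar F\|^2\leq\tfrac32NR\,\EE(f),\qquad \|F-F_0\|^2\leq A\,\EE(f).
\]
\end{lmm}

\noindent
{\it Proof.}
Let~$\phi$ be a smooth probability density with compact support. By
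Lemma~\ref{l_transport}, $v\cdot\nabla(\phi*F)=v\cdot b+M$, where
$b=\phi*(f\n\sigma)$ and $M(\cdot,v)=\phi*m_v$. For a line~$\ell$ with
direction~$v$ put $\Delta(\ell)=\int_\ell|M(\cdot,v)|$. The projection of~$|m_v|$
onto~$v^\perp$ has density at most $\sum_{c\subset\ell}|[f](c)|$, and this sum has
at most~$N$ terms. So the inequalities of Young and Cauchy--Schwarz give
\[
 \int\Delta^2\,d\ell\leq N\EE(f).
\]

Define $I$ and~$u$ from~$b$ as in Lemma~\ref{l_hilbert}. The function $\phi*F$ has
compact support. Integrating the equation along a line, we get $|I|\leq\Delta$.
Integrating it against $\frac12\sgn(t)$, as in~(\ref{def_u}), we get
$|\phi*F-u|\leq\Delta/2$. By Lemma~\ref{l_hilbert},
\[
 \|\phi*(F-\bar F)\|\leq\|u-\bar u\|+\|\phi*F-u\|
 \leq\Big(\frac1{\sqrt2}+\frac12\Big)\big(NR\,\EE(f)\big)^{1/2}.
\]
The square of the numerical factor is less than~$3/2$. Letting~$\phi$ tend to the
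Dirac mass proves the first inequality.

For the second one, subtract a constant from~$f$ so that $F_0=0$. The function~$F$
is constant along chords, and~$\Pi$ is an orthogonal projection.
By~(\ref{def_gamma}),
\[
 \|\bar F\|^2=(F,\bar F)=(F,\Pi\bar F)\leq\sqrt{1-\gamma}\,\|F\|\,\|\bar F\| .
\]
Hence $\|F-\bar F\|^2=\|F\|^2-\|\bar F\|^2\geq\gamma\|F\|^2$. \qed

\medskip
\noindent
{\it Proof of Theorem~\ref{t_rel}.}
Let~$g$ be bounded with zero mean, and put $\Psi=\int_0^\infty P_tg\,dt$. For
$y\in\fr$, let $f(y)$ be the same integral for the billiard that leaves~$y$
according to the cosine law. By the uniform exponential convergence recalled in
Section~\ref{s_main}, both functions are bounded. Let~$F$ be the extension
of~$f$, and put $G(c)=\int_cg$. By~(\ref{santalo}),
$\int G^2d\lambda\leq R\|g\|^2$.

By the Markov property, $G+[f]$ has zero mean under~$\lambda$ given~$c^-$. We
multiply by $f(c^-)$ and integrate. Reversal gives
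$\int f(c^-)[f]\,d\lambda=-\EE(f)/2$, so
\[
 \EE(f)=2\int f(c^-)\,G\,d\lambda=2(g,F)-\int G\,[f]\,d\lambda .
\]
Since~$g$ has zero mean, Lemma~\ref{l_poincare} bounds the right-hand side by
$(2\sqrt A+\sqrt R)\|g\|\,\EE(f)^{1/2}$. Thus
$\EE(f)^{1/2}\leq3\sqrt A\,\|g\|$.

By the Markov property again, with $c=c(x,v)$,
\[
 \Psi(x,v)=\int_0^{|c^+-x|}g(x+tv,v)\,dt+F(x,v)+\tfrac12[f](c).
\]
The function~$\Psi$ has zero mean. Using~(\ref{santalo}) for the first and the
third term, we conclude that
\[
 \|\Psi\|\leq\|\Psi-F_0\|\leq R\|g\|+\big(\sqrt A+\tfrac12\sqrt R\big)\EE(f)^{1/2}
 \leq\tfrac{11}2A\|g\|\leq\frac{9NR}\gamma\|g\| .
\]
\qed

\section{Proof of the optimality of the lower bound}
\label{s_sharp}

We work first in the plane. The building block is a cluster of discs that casts a
full shadow in some directions and almost no shadow in others. Directions are
unoriented in this section.

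\begin{lmm}
\label{l_cluster}
Let $I,I'$ be disjoint closed arcs of directions, and let $\delta>0$. There is a
finite family of closed discs, with sum of diameters~$w$, such that
\begin{itemize}
\item[(i)] no line with direction in~$I'$ meets two of the discs;
\item[(ii)] the lines with direction in~$I$ that meet some disc have measure at
most~$\delta w$.
\end{itemize}
\end{lmm}

\noindent
{\it Proof.}
The constants here depend on $I$ and~$I'$. Rotate the plane so that the horizontal
direction belongs to~$I'$. The lines of slope~$t$ are the level sets of
$\pi_t(y)=y_1-ty_2$. The arc~$I$ corresponds to an interval $[t_0,t_0+l]$ of
slopes, and the slopes of~$I'$ are at distance at least some $\eta>0$ from it. For
a large integer~$m$ and $1\leq j\leq m$, put
\[
 t_j=t_0+\frac{jl}m,\qquad q=2\Big(1+\frac l{m\eta}\Big),\qquad z_j=q^{-j}(t_j,1).
\]
The centers of the discs are the $2^m$ sums $\sum_j\omega_jz_j$ with
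$\omega_j\in\{0,1\}$. Note that $\pi_t(z_j)=q^{-j}(t_j-t)$.

For a slope~$t$ from~$I'$ we have $|\pi_t(z_{j+1})|\leq|\pi_t(z_j)|/2$. So the
values of~$\pi_t$ at different centers differ by at least
$|\pi_t(z_m)|\geq cq^{-m}\sqrt{1+t^2}$. Give the discs the radius $cq^{-m}/3$.
Then~(i) holds, the horizontal direction being included by continuity. Since
$(q/2)^m\leq e^{l/\eta}$, the sum~$w$ is bounded below uniformly in~$m$.

For a slope $t\in[t_{k-1},t_k]$ we have $\sum_{j>k}|\pi_t(z_j)|\leq C2^{-k}/m$.
So the image of the discs under~$\pi_t$ is covered by~$2^k$ intervals of length
$C(2^{-k}/m+2^{-m})$. The measure in~(ii) is therefore at most
$\frac Cm\sum_{k\leq m}(1/m+2^{k-m})\leq C/m$. Take~$m$ large. \qed

\medskip
\noindent
{\it Proof of Theorem~\ref{t_sharp}.}
Let $d=2$. Consider the chamber~$A$ and the corridor~$Y$ given by
\[
 A=\{|y|<5,\ y_2>0\},\qquad
 Y=\big((1,11)\times(-3,0]\big)\setminus\big([2,10]\times[-1,0]\big).
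\]
Let~$\DD^0$ be the union of the translates of $A\cup Y$ by $12\Z^2$. It consists
of horizontal chains of chambers. The chamber~$A$ opens into the corridor on its
left through the segment $O=[-2,-1]\times\{0\}$, and into~$Y$ through
$[1,2]\times\{0\}$.

Take $a=1/4$ and $\Theta=\Sph^1$. Every half-line meets the interior of~$\So_a$.
By periodicity and compactness, $\DD^0$ has a constant horizon for some
$\vartheta>0$. We shall remove small discs from each chamber, at distance more
than~$5/2$ from its center. This preserves the horizon. It also leaves a fixed
channel through the chambers, so $\Phi(e_1)$ and~$p$ stay bounded below.

\smallskip
\noindent
{\it The obstacles.}
Fix a large integer~$n$, and let $U=\{3\leq|y|\leq4,\ y_2\geq1/n\}$. Let~$E$ be
the set of lines that meet~$O$. Let~$E'$ be the set of lines that meet the longer
segment $(-2-\frac1n,-1+\frac1n)\times\{0\}$. Cut~$U$ by a square grid into
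pieces~$U_i$. If the grid is fine enough, each piece has disjoint closed arcs
$I_i,I'_i$ with the following property. A line passing close to~$U_i$ has its
direction in~$I'_i$ if it belongs to~$E$, and in~$I_i$ if it does not belong
to~$E'$.

Take the cluster of Lemma~\ref{l_cluster} for these arcs and for $\delta=n^{-2}$.
Shrink it by a small factor~$\tau$, and let~$w_i$ be the resulting sum of
diameters. Place translates of it at the points of a Poisson process of intensity
$n/w_i$ in~$U_i$. For small~$\tau$, the discs have the following properties.
\begin{itemize}
\item[(a)] Their expected total perimeter is $\pi n|U|\leq Cn$.
\item[(b)] By~(ii), the lines outside~$E'$ that meet a disc have expected measure
at most $\delta n|U|\leq C/n$.
\item[(c)] Let $\ell\in E$. By~(i), a cluster of~$U_i$ meets~$\ell$ when its
Poisson point falls in a union of disjoint strips of total width~$w_i$, all within
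distance $O(\tau)$ of~$\ell$. So, for almost every $\ell\in E$, the positions of
the clusters met by~$\ell$ converge as $\tau\to0$ to a Poisson process of rate~$n$
on $\ell\cap U$.
\end{itemize}
Remove the same configuration of discs from every chamber. Almost surely their
circles are in general position, so the wall satisfies our assumptions.

\smallskip
\noindent
{\it The test function.}
Let $f=1$ on the walls of~$A$ and of~$Y$. On the discs in~$A$, let
$f(y)=\theta(y):=\min\{1,(|y|-3)_+\}$. Extend~$f$ by the rule
$f(y+12k)=f(y)+k_1$ for $k\in\Z^2$. Then $12f(y)-y_1$ is bounded and periodic, so
$12f$ can be used in~(\ref{variational}). Note that $f=0$ on the corridor to the
left of~$A$.

A chord meets at most one chamber, and $[f]=0$ on the chords that meet none. For a
line~$\ell$, let $S(\ell)$ be the sum of $[f]^2$ over its chords that meet~$A$.
The function~$\theta$ has variation at most~$2$ along any line, so $S\leq C$.

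If $\ell\notin E$ and~$\ell$ meets no disc, then $S(\ell)=0$. The set
$E'\setminus E$ has measure $O(1/n)$. So, by~(b), the lines outside~$E$ contribute
at most~$C/n$ to the expectation of $\int S\,d\ell$.

Now let $\ell\in E$. Except for a set of lines of measure $O(1/n)$, the part
of~$\ell\cap A$ on which~$\theta$ varies is the segment $\ell\cap U$. Along
$\ell\cap A$ the function~$\theta$ goes from~$0$ on~$O$ to~$1$ on the wall of~$A$,
in agreement with the values of~$f$. As~$\theta$ is $1$-Lipschitz, $S(\ell)$ is at
most the sum of the squared lengths of the gaps that the discs leave in
$\ell\cap U$. For a Poisson process of rate~$n$, this sum has expectation
\[
 \int_{\ell\cap U}\int_{\ell\cap U}e^{-n|x-y|}\,dx\,dy\leq\frac Cn .
\]
By~(c) and dominated convergence, the expectation of $\int S\,d\ell$ is at most
$C/n$ when~$\tau$ is small enough.

By Markov's inequality, there is a configuration with total perimeter at most~$Cn$
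and with $\int S\,d\ell\leq C/n$. For the corresponding periodic medium we have
$\mm\geq c/n$, while $\Df(e_1)\leq C/n$ by~(\ref{variational}). So
$\Df(e_1)\leq C\mm$. Theorem~\ref{t_main} gives $\mm\leq C\Df(e_1)$, and hence
$\mm\to0$ as $n\to\infty$.

\smallskip
For $d\geq3$, take the product of the planar medium with $\R^{d-2}$, and
$\Theta=\{v_1^2+v_2^2>1/2\}$. There is again a constant horizon, and $\Phi(e_1)$
is bounded below. We have $\Lambda<\infty$, because $(v_1^2+v_2^2)^{-1/2}$ is
integrable on the sphere. The specific surface is unchanged, and
$\langle[f]^2\rangle$ is multiplied by a constant that depends only on~$d$. So the
same conclusions hold. \qed

\end{document}
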